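\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=3cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{C}_{\mathcal H}}

\title{On the observability of the heat equation from sets of\\ codimension less than one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Green, Le Balc'h, Martin and Orsoni showed that the Dirichlet heat equation on a bounded, locally star-shaped Lipschitz domain of $\R^n$ is observable, at cost $Ce^{C/T}$, from every set of Hausdorff dimension greater than $n-1$. We give a short proof of their theorem. The passage from a ball to such a set has so far relied on capacities and slicing, or on the geometry of complex zero divisors. We reduce it to Chebyshev's inequality and a one-variable estimate for the dyadic averages of $\log|F|$, where $F$ is holomorphic. The Lebeau--Robbiano iteration is replaced by the choice of a single time. Apart from textbook facts, the only result quoted is the classical spectral estimate on a ball.
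\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Observability of the heat equation}

Let $\Omega\subset\R^n$ be a bounded connected open set. For $u_0\in L^2(\Omega)$, let $u(t)=e^{t\Delta}u_0$ be the solution of
\begin{equation}\label{eq:heat}
\begin{cases}
\partial_t u-\Delta u=0 & \text{in } (0,\infty)\times\Omega,\\
u=0 & \text{on } (0,\infty)\times\partial\Omega,\\
u(0,\cdot)=u_0 & \text{in } \Omega.
\end{cases}
\end{equation}
We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\Omega)$ and $L^\infty(\Omega)$. The solution is smooth in $(0,\infty)\times\Omega$, and $t\mapsto\|u(t)\|$ is continuous and nonincreasing. Comparison with the Gaussian kernel gives the smoothing estimate \cite[Proposition 3.5.7]{CH98}
\begin{equation}\label{eq:smoothing}
\|e^{t\Delta}g\|_\infty\le t^{-n/4}\|g\|,\qquad t>0,\quad g\in L^2(\Omega).
\end{equation}

Since our observation sets may be Lebesgue-null, the solution is measured on them by a supremum, as in \cite{BM23,GLMO24}.

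\begin{definition}
Equation \eqref{eq:heat} is observable from $\omega\subset\Omega$ at time $T>0$ if, for some constant $C$ independent of $u_0$,
\[
\|u(T)\|_\infty\le C\int_0^T\sup_{x\in\omega}|u(t,x)|\,dt .
\]
\end{definition}

The integrand is lower semicontinuous in $t$, so the integral makes sense for any nonempty $\omega$. Our standing assumption is that of \cite{GLMO24}:
\begin{equation}\label{eq:H}
\Omega \text{ is bounded, open, connected, Lipschitz and locally star-shaped.}\tag{H}
\end{equation}
The last condition means that each $p\in\partial\Omega$ lies in a ball $B(x_p,r_p)$, with $x_p\in\Omega$, such that $B(x_p,r_p)\cap\Omega$ is star-shaped about $x_p$ \cite[Definition 4]{AEWZ14}. It is satisfied by $C^1$ domains and by convex domains.

\subsection{Main result}

The $s$-Hausdorff content of $E\subset\R^n$ is
\[
\CH^s(E)=\inf\Big\{\sum_j r_j^s\ ;\ E\subset\bigcup_j B(x_j,r_j)\Big\}.
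\]
It is countably subadditive and vanishes identically for $s>n$. The Hausdorff dimension $\dim_{\mathcal H}(E)$ is the infimum of those $s$ for which $\CH^s(E)=0$.

The purpose of this paper is to give a simpler proof of the main theorem of Green, Le Balc'h, Martin and Orsoni.

\begin{theorem}[\cite{GLMO24}]\label{thm:main}
Assume \eqref{eq:H}. Let $\delta>0$ and let $\omega\subset\Omega$ satisfy $\CH^{n-1+\delta}(\omega)>0$. There is $C=C(\Omega,\delta,\omega)>0$ such that, for all $T>0$ and all $u_0\in L^2(\Omega)$,
\begin{equation}\label{eq:main}
\|u(T)\|_\infty\le Ce^{C/T}\int_0^T\sup_{x\in\omega}|u(t,x)|\,dt .
\end{equation}
In particular, if $\dim_{\mathcal H}(\omega)>n-1$, then \eqref{eq:heat} is observable from $\omega$ at every time $T>0$.
\end{theorem}

No measurability of $\omega$ is needed. The proof also yields the uniform constant stated as a remark in \cite{GLMO24}; see Remark~\ref{rmk:uniform}.

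\medskip
We now place the argument among earlier ones.
\begin{itemize}
\item For \textit{\textbf{open sets}}, observability goes back to \cite{LR95,FI96}, and the underlying spectral estimate is stated in \cite{JL99}. That estimate was proved under \eqref{eq:H} in \cite{AEWZ14}. Sets of \textit{\textbf{positive Lebesgue measure}} are treated in \cite{AE13,AEWZ14}, and Burq and Moyano \cite{BM23} reached sets of \textit{\textbf{positive $(n-1+\delta)$-content for $\delta$ close to $1$}}. Like \cite{GLMO24}, we start from the spectral estimate on a ball. The difficulty is to pass from the ball to $\omega$ for every $\delta>0$.

\item In \cite{GLMO24}, this passage is made with \textit{\textbf{Malinnikova's theorem}} on generalized Cauchy--Riemann systems \cite{Mal04}, after content has been converted into capacity by Frostman's lemma. Malinnikova's theorem rests in turn on a slicing theorem for capacities. The observability estimate is then deduced from \cite[Corollary 4.1]{BM23} and a telescoping series.

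\item Huang, Wang and Wang \cite{HWW24} combine \textit{\textbf{capacitary slicing}} with a Cartan-type lemma, a Remez inequality and a comparison between contents and capacities. They also describe a variant of \cite{GLMO24} based on a Bang-type inequality. Chen and Huang \cite{ChH26} use slicing on the sphere.

\item The closest work is that of Xie \cite{Xie26}, who avoids slicing by covering the sublevel sets of a holomorphic function directly. The covering is derived from the \textit{\textbf{zero divisor}} of the function in $\mathbb C^n$, by means of the Riesz decomposition, the Lelong--Poincar\'e and Jensen--Lelong formulas, and two monotonicity theorems for positive closed currents. Both \cite{HWW24} and \cite{Xie26} reach logarithmic gauges finer than the powers considered here.
\end{itemize}

Our proof uses none of the tools listed in the last three items. Let $F$ be holomorphic with $|F|\le1$, and let $v=-\log|F|$. By factoring out the zeros of $F$ on lines parallel to the axes, we see that $v$ differs from its dyadic averages at scale $h$ by almost $O(h)$ in $L^1$. So the averages jump appreciably on hardly more than $h^{-(n-1)}$ cubes of side $h$. These cubes, over all scales, cannot cover a set of dimension greater than $n-1$. At an uncovered point of the set, $v$ is bounded by a multiple of its infimum.

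The resulting propagation of smallness, Proposition~\ref{prop:smallness}, is known (see \cite{Mal04}, \cite{HWW24} and \cite[Theorem 2.1]{Xie26}); our contribution is its proof. The ingredients also have precedents. Factorization followed by Harnack's inequality is the classical route to the minimum modulus theorem \cite[Lecture 11]{Lev96}. Comparisons of $\log|F|$ with its local averages, one variable at a time, appear in work of Donnelly and Fefferman \cite{DF88} and of Goldstein and Schlag \cite{GS01}. The count of cubes is the standard way of estimating the exceptional set of a function with fractional smoothness; compare \cite{AH96,PS20}.

\section{Proof of the observability estimate of Theorem~\ref{thm:main}}

Let $(\varphi_j)_{j\ge1}$ be an orthonormal basis of $L^2(\Omega)$ made of Dirichlet eigenfunctions, with $-\Delta\varphi_j=\lambda_j\varphi_j$. For $\Lambda>0$, let $\Pi_\Lambda$ be the orthogonal projection onto the span of the $\varphi_j$ with $\lambda_j\le\Lambda$.

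\subsection{The spectral estimate}

As in \cite{GLMO24}, Theorem~\ref{thm:main} is deduced from an inequality for low frequencies.

\begin{theorem}\label{thm:spectral}
Under the assumptions of Theorem~\ref{thm:main}, there is $K=K(\Omega,\delta,\omega)\ge1$ such that
\begin{equation}\label{eq:spectral}
\|\Pi_\Lambda g\|\le Ke^{K\sqrt\Lambda}\sup_\omega|\Pi_\Lambda g|,\qquad \Lambda>0,\quad g\in L^2(\Omega).
\end{equation}
\end{theorem}

We quote the corresponding result for balls, which is also the first step in \cite{GLMO24}. It is the only place where the regularity of $\partial\Omega$ enters.

\begin{theorem}[{\cite[Theorem 3]{AEWZ14}}]\label{thm:ball}
Assume \eqref{eq:H} and let $0<R\le1$. There is $C=C(\Omega,R)$ such that, whenever $B(x_0,4R)\subset\Omega$,
\[
\|\Pi_\Lambda g\|\le Ce^{C\sqrt\Lambda}\,\|\Pi_\Lambda g\|_{L^2(B(x_0,R))},\qquad \Lambda>0,\quad g\in L^2(\Omega).
\]
\end{theorem}

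\subsection{Propagation of smallness by dyadic averages}

Set $I=[0,1)$, $Q=I^n$ and $D=\{z\in\mathbb C\ ;\ |z|<6\}$. For $g\in L^1(I)$ and an integer $k\ge0$, let $A_kg$ be the function which, on each interval $[i2^{-k},(i+1)2^{-k})\subset I$, equals the mean of $g$ over that interval. We start in one variable.

\begin{lemma}\label{lem:oneD}
Let $0<\sigma<1$. There is $C=C(\sigma)$ such that, if $F\not\equiv0$ is holomorphic in $D$ and $|F|\le1$, then $v=-\log|F|$ satisfies
\begin{equation}\label{eq:oneD}
\int_I v\le C\inf_I v
\qquad\text{and}\qquad
\int_I|v-A_kv|\le C2^{-\sigma k}\inf_I v\quad\text{for all }k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_J$ be the zeros of $F$ in $\{|z|<2\}$, repeated according to multiplicity, and write $F(z)=G(z)\prod_j\frac{z-z_j}{4}$. Since $|z-z_j|\ge4$ on $\partial D$, the maximum principle gives $|G|\le1$ in $D$. Thus
\[
v=w+\sum_{j=1}^J\ell_j,\qquad w=-\log|G|,\qquad \ell_j(t)=\log\frac4{|t-z_j|}.
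\]
The left-hand sides in \eqref{eq:oneD} are subadditive in $v$, while the infimum is superadditive. It is therefore enough to prove \eqref{eq:oneD} for each summand, with a constant depending only on $\sigma$.

The function $w$ is nonnegative and harmonic in $\{|z|<2\}$. By Harnack's inequality and the interior gradient estimate, $w+|w'|\le C\inf_I w$ on $I$. This gives \eqref{eq:oneD} for $w$.

For $\ell=\ell_j$ we have $\inf_I\ell\ge\log(4/3)$. The function $p(t)=|t-z_j|^{-\sigma}$ satisfies $\int_I p\le2/(1-\sigma)$, and the inequality $\log(1+a)\le a^\sigma/\sigma$ for $a\ge0$ yields
\[
\ell\le\frac{4p}{\sigma},\qquad
|\ell(t)-\ell(t')|\le\frac{|t-t'|^\sigma}{\sigma}\big(p(t)+p(t')\big).
\]
Averaging in $t'$ over the dyadic interval containing $t$, we get $|\ell-A_k\ell|\le\sigma^{-1}2^{-\sigma k}(p+A_kp)$. Integration over $I$ gives \eqref{eq:oneD} for $\ell$.
\end{proof}

\begin{proposition}\label{prop:smallness}
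Let $\delta,m>0$. There is $\theta=\theta(n,\delta,m)\in(0,1)$ such that, if $E\subset Q$ satisfies $\CH^{n-1+\delta}(E)\ge m$ and $F$ is holomorphic in $D^n$ with $|F|\le1$, then
\[
\sup_Q|F|\le\Big(\sup_E|F|\Big)^\theta .
\]
\end{proposition}

\begin{proof}
Necessarily $\delta\le1$. Put $\varepsilon=\delta/3$, $\sigma=1-\varepsilon$, $v=-\log|F|$ and $L=\int_Qv$. We may assume that $|F|$ is not constant on $Q$, so that $L>0$ and $\inf_Qv<\infty$. The constants $C$ below depend only on $n$ and $\delta$.

\medskip
\textbf{Step 1: One variable at a time.}
The first inequality in \eqref{eq:oneD} is trivially true for $F\equiv0$. Applying it to each variable in turn gives $L\le Cv(a)$ for every $a\in Q$, that is,
\begin{equation}\label{eq:mean}
L\le C\inf_Q v<\infty .
\end{equation}
Let $A_k^i$ denote $A_k$ acting on the $i$-th variable, and let $v_k=A_k^1\cdots A_k^nv$. On each dyadic cube of side $2^{-k}$, the function $v_k$ equals the mean of $v$ over that cube. We apply the second inequality in \eqref{eq:oneD} on almost every line parallel to the $i$-th axis, and bound $\inf_I$ by $\int_I$. By Fubini's theorem, $\|v-A_k^iv\|_{L^1(Q)}\le C2^{-\sigma k}L$. The operators $A_k^i$ are contractions of $L^1(Q)$, so
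\begin{equation}\label{eq:approx}
\|v-v_k\|_{L^1(Q)}\le\sum_{i=1}^n\|v-A_k^iv\|_{L^1(Q)}\le C2^{-\sigma k}L .
\end{equation}

\medskip
\textbf{Step 2: Counting bad cubes.}
Let $\kappa>0$. For $k\ge1$, call a dyadic cube of side $2^{-k}$ \emph{bad} if $|v_k-v_{k-1}|>\kappa2^{-\varepsilon k}L$ on it. By \eqref{eq:approx} and Chebyshev's inequality, the number of bad cubes of side $2^{-k}$ is at most
\[
2^{nk}\,\frac{C2^{-\sigma k}L}{\kappa2^{-\varepsilon k}L}=\frac C\kappa\,2^{(n-1+2\varepsilon)k}.
\]
Each of them lies in a ball of radius $\sqrt n\,2^{-k}$. Hence the union of all bad cubes has $(n-1+\delta)$-content at most $C\kappa^{-1}\sum_{k\ge1}2^{-\varepsilon k}$. Fix $\kappa=\kappa(n,\delta,m)$ so that this is less than $m$. Then some $x\in E$ belongs to no bad cube.

Since $v:Q\to[0,\infty]$ is continuous, $v_k(x)\to v(x)$. As $v_0=L$, we obtain
\[
v(x)\le L+\sum_{k\ge1}|v_k(x)-v_{k-1}(x)|\le\Big(1+\kappa\sum_{k\ge1}2^{-\varepsilon k}\Big)L .
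\]
With \eqref{eq:mean}, this gives $\theta\,v(x)\le\inf_Qv$ for some $\theta=\theta(n,\delta,m)\in(0,1)$. Equivalently, $\sup_Q|F|\le|F(x)|^\theta$.
\end{proof}

\subsection{Proof of the spectral estimate}

It remains to extend sums of eigenfunctions holomorphically. This is done in the usual way, by adding a variable \cite{JL99,AE13,AEWZ14}.

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Let $f=\Pi_\Lambda g=\sum_{\lambda_j\le\Lambda}c_j\varphi_j$. We may assume that $\|f\|=1$.

\medskip
\textbf{Step 1: Holomorphic extension.}
The function
\[
U(x,y)=\sum_{\lambda_j\le\Lambda}c_je^{\sqrt{\lambda_j}\,y}\varphi_j(x)
\]
is harmonic in $\Omega\times\R$. It satisfies $U(\cdot,0)=f$, and $\|U(\cdot,y)\|\le e^{\sqrt\Lambda}$ for $|y|\le1$. Let $B(a,\rho)\subset\Omega$ with $\rho\le1$. By the interior estimates for harmonic functions \cite[Section 2.2, Theorems 7 and 10]{Eva10}, $f$ is real analytic and
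\[
|\partial^\alpha f(a)|\le C(n,\rho)\,e^{\sqrt\Lambda}\,\alpha!\,(b/\rho)^{|\alpha|},\qquad\alpha\in\mathbb N^n,
\]
where $b\ge\sqrt n$ depends only on $n$. Put $r=\rho/(12b)$, so that $a+rQ\subset B(a,\rho)$. The Taylor series of $x\mapsto f(a+rx)$ at $0$ then converges in $D^n$ to a holomorphic function $F$ such that
\[
F(x)=f(a+rx)\ \text{ for }x\in Q,\qquad |F|\le M:=2^nC(n,\rho)\,e^{\sqrt\Lambda}\ \text{ in }D^n .
\]

\medskip
\textbf{Step 2: From a ball to $\omega$.}
Countably many of the cubes $a+rQ$ of Step 1 cover $\Omega$. By subadditivity, we can fix one of them, independently of $f$ and $\Lambda$, for which $E=\{x\in Q\ ;\ a+rx\in\omega\}$ has positive $(n-1+\delta)$-content. We apply Theorem~\ref{thm:ball} to the ball of radius $r/8$ concentric with this cube, and then Proposition~\ref{prop:smallness} to $F/M$:
\[
1\le Ce^{C\sqrt\Lambda}\sup_Q|F|\le Ce^{C\sqrt\Lambda}M^{1-\theta}\Big(\sup_\omega|f|\Big)^\theta .
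\]
Raising this to the power $1/\theta$ gives \eqref{eq:spectral}.
\end{proof}

\subsection{The Lebeau--Robbiano method at a single time}

Following \cite{LR95}, we play the spectral estimate against the decay of high frequencies. Instead of summing a telescoping series as in \cite{Mil10,AEWZ14,BM23}, we work at the time where a weighted norm of the solution is largest. This is the absorption device familiar from interior elliptic estimates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $S(t)=\sup_\omega|u(t,\cdot)|$ and $T'=\min(T,1)$. With $K$ as in \eqref{eq:spectral}, fix $\beta=\beta(n,K)\ge1$ so large that
\begin{equation}\label{eq:beta}
2K\Big(\frac8\tau\Big)^{n/4}\exp\Big(\frac{(2K+1)\beta-\beta^2/8}{\tau}\Big)\le\frac12\qquad\text{for all }\tau\in(0,1],
\end{equation}
and set $\gamma=(K+1)\beta$. The continuous function $\Phi(t)=e^{-\gamma/t}\|u(t)\|$ tends to $0$ as $t\to0^+$, so it attains its maximum over $(0,T']$ at some time $\tau$. The inequality $\Phi(\tau/2)\le\Phi(\tau)$ reads
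\[
\|u(\tau/2)\|\le e^{\gamma/\tau}\|u(\tau)\|.
\]
Let $\Lambda=\beta^2/\tau^2$, $h=u-\Pi_\Lambda u$ and $t\in[3\tau/4,\tau]$. The high frequencies satisfy $\|h(5\tau/8)\|\le e^{-\Lambda\tau/8}\|u(\tau/2)\|$. Using \eqref{eq:smoothing} between the times $5\tau/8$ and $t$, we deduce
\[
\|h(t)\|+\|h(t)\|_\infty\le2\Big(\frac8\tau\Big)^{n/4}e^{(\gamma-\beta^2/8)/\tau}\|u(\tau)\| .
\]
Now apply \eqref{eq:spectral} to $\Pi_\Lambda u(t)=u(t)-h(t)$ and use \eqref{eq:beta}:
\[
\|u(\tau)\|\le\|u(t)\|\le Ke^{K\beta/\tau}\big(S(t)+\|h(t)\|_\infty+\|h(t)\|\big)\le Ke^{K\beta/\tau}S(t)+\frac12\|u(\tau)\| .
\]
Therefore $\Phi(\tau)\le2Ke^{-\beta/\tau}S(t)$. Averaging over $t\in[3\tau/4,\tau]$ and using $e^{-\beta/\tau}\le\tau$, we get
\[
\Phi(T'/2)\le\Phi(\tau)\le8K\int_0^TS(t)\,dt .
\]
Finally, since $T-T'/2\ge T'/2$, the smoothing estimate \eqref{eq:smoothing} gives
\[
\|u(T)\|_\infty\le\Big(\frac2{T'}\Big)^{n/4}\|u(T'/2)\|\le8K\Big(\frac2{T'}\Big)^{n/4}e^{2\gamma/T'}\int_0^TS(t)\,dt .
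\]
As $1/T'\le1+1/T$, this proves \eqref{eq:main}, with a constant depending only on $n$ and $K$.
\end{proof}

\begin{remark}\label{rmk:uniform}
Suppose that $\omega\subset B(x_0,R)$, where $R\le1$ and $B(x_0,4R)\subset\Omega$, and that $\CH^{n-1+\delta}(\omega)\ge m>0$. In the proof of Theorem~\ref{thm:spectral} we may then take $\rho=R$ and cover $B(x_0,R)$ by $N=N(n)$ cubes $a+rQ$. One of them meets $\omega$ in a set of content at least $m/N$. Consequently $K$, and hence the constant in \eqref{eq:main}, depends only on $\Omega$, $\delta$, $R$ and $m$.
\end{remark}

\end{document}
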